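\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of homological stability]{A short proof of homological
stability for moduli spaces of high dimensional manifolds}
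\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Galatius and Randal-Williams that the
moduli spaces of the manifolds $\#^g S^n\times S^n$, with a disc removed,
satisfy homological stability when $n>2$. The connectivity estimate is proved
inside the manifold, from the Whitney trick and the Euclidean algorithm, and is
carried over to families by barycentric subdivision. The stable range obtained
is slightly larger than theirs.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Harer (\cite{H}) showed that the homology of the mapping class group of an
oriented surface is independent of the genus, in degrees which are small
compared with the genus. Galatius and Randal-Williams (\cite{GRW12}) found the
corresponding theorem in dimensions $2n\geq 6$, for the diffeomorphism groups of
the manifolds $W_{g,1}=D^{2n}\,\#\,g(S^n\times S^n)$. The purpose of this paper
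is to give a simpler proof of their theorem, which concerns the following spaces.

\begin{definition}
For a compact manifold $W$ with collared boundary $P\subset\R^\infty$, write
$\Diff^\partial(W)$ for the group of diffeomorphisms which are the identity near
$P$. Write $\Emb^\partial(W)$ for the space of embeddings of $W$ in
$[0,\infty)\times\R^\infty$ which are standard near $P$ and meet
$\{0\}\times\R^\infty$ only in $P$. Put
\[
\MM(W)=\Emb^\partial(W)/\Diff^\partial(W),\qquad \MM_g=\MM(W_{g,1}).
\]
The \emph{stabilisation map} $s\colon\MM_g\to\MM_{g+1}$ glues on an embedded copy
of the cobordism obtained from a cylinder on $S^{2n-1}$ by connected sum with
$S^n\times S^n$.
\end{definition}

The space $\Emb^\partial(W)$ is weakly contractible and is a principal bundle
over $\MM(W)$ (\cite{BF}), so $\MM(W)$ is a classifying space for
$\Diff^\partial(W)$. Homology has integer coefficients throughout.

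\begin{theorem}\label{thm:main}
Let $n>2$. Then $s_*\colon H_k(\MM_g)\to H_k(\MM_{g+1})$ is an isomorphism for
$k\leq (g-2)/2$ and an epimorphism for $k\leq g/2$.
\end{theorem}

The main theorem of \cite{GRW12} is the isomorphism for $k\leq(g-4)/2$, and a
remark there gives the range above for $n=3,7$. The published version
\cite{GRW18} has $k\leq (g-3)/2$ and treats all simply-connected manifolds, as
does our argument (Remark~\ref{rem:general}). For odd $n$, Sierra (\cite{Sierra})
has obtained ranges of slope $2/3$ by a longer method, when $n=3,7$ or when $2$
is inverted.

The proofs in \cite{GRW12,GRW18} resolve the moduli space by disjoint embedded
copies of $W_{1,1}$, and most of the work lies in showing that the resolution is
highly connected. This takes three stages. First, a complex of hyperbolic planes
in a quadratic module is highly connected; this is quoted from Charney
(\cite{Charney}) in \cite{GRW12} and proved directly in \cite{GRW18}. Second,
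null-homotopies in that complex are made simplexwise injective, using a
Cohen--Macaulay property, and are lifted to a discrete complex of embeddings.
Third, the discrete complex is compared with the topologised one by means of a
bisemisimplicial space and Serre microfibrations. Later treatments such as
\cite{Kupers} and \cite{Sierra} pass through the same stages.

We keep the resolution and replace these stages by two arguments.
\begin{enumerate}[(i)]
\item We consider open subsets of the manifold, and show that deleting a sphere,
or the core of an embedded $W_{1,1}$, lowers the genus by at most one
(Proposition~\ref{prop:cut}). This lets the induction run on the complex of
embeddings itself (Theorem~\ref{thm:acyclic}). There is then no algebraic
complex, and nothing to lift.
\item Disjointness is an open condition, so a cycle of families of embeddings
which bounds at one value of the parameter also bounds nearby. It therefore
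bounds after barycentric subdivision of the parameter simplex
(Lemma~\ref{lem:sd}). This takes the place of the whole third stage.
\end{enumerate}
Quadratic refinements, Haefliger's embedding theorem and separate transitivity
and cancellation theorems are not needed either. From differential topology we
use only general position, the Whitney trick, and the standard facts about
collars and spaces of embeddings. In exchange, we prove that the resolution is
highly connected only in homology, which is all that Theorem~\ref{thm:main}
requires.

Several ideas below are due to Galatius and Randal-Williams. The tethered
handles, their cores, the resolution and the final spectral sequence argument
come from \cite{GRW12}, and the device of treating all manifolds with a given
boundary at once comes from \cite{GRW18}. The two steps in the proof of
Theorem~\ref{thm:acyclic} are modelled on the algebraic argument of
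\cite[\S4]{GRW18}, which is the closest earlier work. Lemma~\ref{lem:euclid}
corresponds to an estimate used there, and goes back to Wall (\cite{Wall}).

\section{Techniques}

This section contains two lemmas about chain complexes, followed by the facts
about embedded spheres that we shall use. We write $\widetilde\cC_*$ for
augmented simplicial chains. Thus $\widetilde H_{-1}(L)=0$ means that $L$ is
non-empty, and $\widetilde H_i(L)=0$ always holds for $i\leq-2$.

\subsection{Full subcomplexes}

The first lemma is the homological form of \cite[Proposition 2.5]{GRW18}.

\begin{lemma}\label{lem:bad}
Let $L'$ be a full subcomplex of a simplicial complex $L$, and let $i\in\bZ$.
Suppose that $\widetilde H_{i-p-1}(L'\cap\Lk(\sigma))=0$ for every $p\geq0$ and
every $p$-simplex $\sigma$ of $L$ without vertices in $L'$. Then
$\widetilde H_i(L')\to\widetilde H_i(L)$ is surjective.
\end{lemma}

\begin{proof}
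A simplex of $L$ not in $L'$ is uniquely a join $\sigma*\tau$, with $\sigma$ as
in the statement and $\tau$ a possibly empty simplex of $L'\cap\Lk(\sigma)$.
Filter the chain complex of the pair $(L,L')$ by $p=\dim\sigma$. The associated
graded is $\bigoplus_\sigma\widetilde\cC_{*-p-1}(L'\cap\Lk(\sigma))$, so
$H_i(L,L')=0$.
\end{proof}

\subsection{Semisimplicial spaces and subdivision}

Let $X_\bullet\to X_{-1}$ be an augmented semisimplicial space. Its singular
chains form a double complex $\cD_{p,q}=\cC_q(X_p)$ with $p\geq-1$ and $q\geq0$.
The total homology is computed by a spectral sequence with
\begin{equation}\label{eq:ss}
E^1_{p,q}=H_q(X_p),\qquad d^1=\sum_{i=0}^p(-1)^i(d_i)_*.
\end{equation}
For a map $f\colon Y\to X_{-1}$, let $\Gamma_\bullet(f)$ be the semisimplicial
set whose $p$-simplices are the continuous lifts of $f$ to $X_p$. The next lemma
uses subdivision in the same way as the usual proof of excision.

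\begin{lemma}\label{lem:sd}
Suppose that for every $f\colon\Delta^q\to X_{-1}$, every $x\in\Delta^q$ and every
$i\leq m$, each cycle in $\widetilde\cC_i(\Gamma_\bullet(f))$ becomes a boundary
in $\widetilde\cC_*(\Gamma_\bullet(f|_O))$ for some open neighbourhood $O$ of $x$.
Then $E^\infty_{p,q}=0$ for $p+q\leq m$.
\end{lemma}

\begin{proof}
Barycentric subdivision of singular chains is natural and induces the identity on
homology. It therefore defines an endomorphism $\Sd$ of $\cD$ which is the
identity on the homology of each column $\cD_{p,*}$. Hence $\cD$ has the same
total homology as
\[
\cD'=\operatorname{colim}\big(\cD\xrightarrow{\Sd}\cD\xrightarrow{\Sd}\cdots\big).
\]

The row $\cD_{*,q}$ is the direct sum of the complexes
$\widetilde\cC_*(\Gamma_\bullet(f))$ over all $f\colon\Delta^q\to X_{-1}$. Let $z$
be a cycle of degree $i\leq m$ in one summand, and cover $\Delta^q$ by open sets
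over which $z$ bounds. We have $\Sd^N(z)=\sum\pm z\circ\lambda$, where
$\lambda\colon\Delta^q\to\Delta^q$ runs over the simplices of the $N$th
subdivision. For large $N$ each $\lambda$ lands in a member of the cover, so each
$z\circ\lambda$ is a boundary in the row. Thus the rows of $\cD'$ are exact in
degrees $\leq m$, and the total homology vanishes in those degrees.
\end{proof}

\subsection{Embedded spheres}

From now on $n\geq3$. Let $U$ be a simply-connected oriented $2n$-manifold, which
may be non-compact and may have boundary. A \emph{sphere} in $U$ is an embedded
$S^n$ in its interior. We use the following two classical facts.
\begin{enumerate}
\item[(GP)] \emph{General position.} Let $F\subset U$ be a closed subset of the
union of $\partial U$ and finitely many submanifolds of dimension at most $d$. If
$d\leq n$ then $U\setminus F$ is simply connected. If $d\leq1$ then every sphere
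can be isotoped off $F$.
\item[(W)] \emph{The Whitney trick} (\cite[Theorem 6.6]{Milnor}). Let $A$ be a
connected oriented $n$-dimensional submanifold without boundary of the interior
of $U$, closed as a subset of $U$. A sphere having intersection number $m$ with
$A$ is isotopic to one which meets $A$ transversely in exactly $|m|$ points.
\end{enumerate}
The submanifold $A$ need not be compact, since each Whitney move takes place near
a single disc.

Call a class $x\in H_n(U)$ \emph{framed} if it is represented by a sphere with
trivial normal bundle. Then $-x$ is framed too, and $x\cdot x=0$.

\begin{lemma}\label{lem:sum}
If $x$ and $y$ are framed and $x\cdot y=0$, then $x+ky$ is framed for all
$k\in\bZ$.
\end{lemma}

\begin{proof}
By (W) the two spheres may be taken disjoint. Joining their tubular
neighbourhoods along an arc gives an embedded
$(S^n\times D^n)\natural(S^n\times D^n)$. In it the connected sum of the two zero
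sections, with either relative orientation, has trivial normal bundle. So
$x\pm y$ is framed. As $(x\pm y)\cdot y=0$, the construction can be repeated.
\end{proof}

\section{Algebra}

We measure the size of $U$ by its intersection form, which is $(-1)^n$-symmetric.

\begin{definition}
A \emph{hyperbolic system of size $g$} in $U$ is a list $e_1,f_1,\dots,e_g,f_g$ of
framed classes with
\[
e_i\cdot e_j=f_i\cdot f_j=0,\qquad e_i\cdot f_j=\delta_{ij}.
\]
The \emph{genus} $g(U)$ is the largest size of a hyperbolic system in $U$.
\end{definition}

We shall only consider open subsets $U$ of compact manifolds $W$. The members of
a hyperbolic system are linearly independent in $H_n(W)$, so $g(U)$ is finite, and
$g(W_{g,1})=g$.

\begin{lemma}\label{lem:euclid}
If $g=g(U)\geq1$, then the kernel of any homomorphism $\ell\colon H_n(U)\to\bZ$
contains a hyperbolic system of size $g-1$.
\end{lemma}

\begin{proof}
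Hyperbolic systems are preserved by permuting the pairs, by the \emph{swap}
$(e_j,f_j)\mapsto(f_j,(-1)^ne_j)$, and, thanks to Lemma~\ref{lem:sum}, by the
\emph{slide}
\[
e_j\longmapsto e_j-ke_1,\qquad f_1\longmapsto f_1+kf_j\qquad(j\geq2,\ k\in\bZ).
\]
If $\ell$ vanishes on a system of size $g$ we are done. Otherwise let $d$ be the
least non-zero value of $|\ell|$ on any member of any such system, and choose a
system with $|\ell(e_1)|=d$. For $j\geq2$ a slide makes $|\ell(e_j)|<d$, and so
$\ell(e_j)=0$. After swapping the $j$th pair and sliding once more, we have
$\ell(e_j)=\ell(f_j)=0$. These moves change only the $j$th pair and $f_1$, so we
may carry them out for $j=2,\dots,g$ in turn.
\end{proof}

\section{Topology}

Fix a non-empty closed $(2n-1)$-manifold $P$ and a chart $\R^{2n-1}\subset P$. For
Theorem~\ref{thm:main} one takes $P=S^{2n-1}$. Let $D_t\subset\R^{2n-1}$ be the
closed unit disc centred at $(t,0,\dots,0)$. In this section $W$ is a compact
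simply-connected $2n$-manifold with collared boundary $P$, oriented by the chart.

Let $H$ be the connected sum of the box $[0,1]\times D_0$ with $S^n\times S^n$,
formed at a small disc around the centre of the box. It contains the spheres
$a=S^n\times\{*\}$ and $b=\{*\}\times S^n$, and has the \emph{base}
$B=\{0\}\times D_0$. The complement of $a\cup b$ in $S^n\times S^n$ is $\R^{2n}$,
so $H\setminus(a\cup b)$ is the box with its centre removed. Let $\gamma$ be the
straight segment from this puncture to the centre of $B$. The \emph{core} of $H$
is the compact set $C=a\cup b\cup\gamma\cup B$. Its complement is the box with the
base and a segment removed, so there is a diffeomorphism
\begin{equation}\label{eq:product}
H\setminus C\cong(0,1]\times D_0
\end{equation}
which is the identity near the top and sides of the box.

\begin{definition}
A \emph{handle} in $W$ is an embedding $\phi\colon H\to W$ with
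$\phi^{-1}(P)=B$ which is given near $B$, in collar coordinates, by the
translation $D_0\to D_t$ for some $t=t(\phi)\in\R$. We write $a_\phi$, $b_\phi$ and
$C_\phi$ for the images of $a$, $b$ and $C$.

For an open set $U\subset W$, let $K(U)$ be the simplicial complex whose vertices
are the handles with $C_\phi\subset U$, and whose simplices are the finite sets of
such handles with pairwise disjoint cores. For a simplex $\sigma$ let $C_\sigma$
be the union of its cores, so that $\Lk(\sigma)=K(U\setminus C_\sigma)$.
\end{definition}

Call an open set $U\subset W$ \emph{admissible} if it is simply connected and
contains $D_t\subset P$ for all large $t$. The manifold $W$ is admissible. By
(GP), an admissible set remains admissible when we remove a core $C_\phi$ or a
sphere $a_\phi$, whether or not this lies inside the set.

\begin{lemma}\label{lem:nonempty}
If $U$ is admissible and $g(U)\geq1$, then $K(U)$ is non-empty.
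\end{lemma}

\begin{proof}
By (W), the classes $e_1$ and $f_1$ of a hyperbolic system are represented by
spheres with trivial normal bundles which meet transversely in one point. A
neighbourhood of their union is a copy of $W_{1,1}$. Joining it by a thickened arc
in $U$ to a disc $D_t\subset U$ gives a handle. The orientations can be matched,
because $W_{1,1}$ has an orientation-reversing diffeomorphism.
\end{proof}

The key estimate is that a whole core, although it contains two spheres, costs no
more genus than a single sphere. The correction made in part (ii) is the
homological version of Norman's trick of tubing into a dual sphere (\cite{Norman}).

\begin{proposition}[Cutting]\label{prop:cut}
Let $U$ be admissible and let $h$ be a handle in $W$.
\begin{enumerate}[(i)]
\item If $a_h\setminus U$ is finite, then $g(U\setminus a_h)\geq g(U)-1$.
\item If $a_h\subset U$ and $b_h\setminus U$ is finite, then
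$g(U\setminus C_h)\geq g(U)-1$.
\end{enumerate}
In particular, $g(U\setminus C_\sigma)\geq g(U)-p-1$ for every $p$-simplex
$\sigma$ of $K(U)$.
\end{proposition}

\begin{proof}
We may assume that $g=g(U)\geq1$.

(i) The submanifold $A=a_h\cap U$ is closed in $U$, and it is connected, being a
sphere with finitely many points removed. Lemma~\ref{lem:euclid} gives a
hyperbolic system of size $g-1$ whose members have intersection number zero with
$A$. By (W), each of the representing spheres can be isotoped off $A$. Their normal
bundles and mutual intersection numbers do not change, so they give a hyperbolic
system in $U\setminus A$.

(ii) By (i) there is a hyperbolic system of size $g-1$ in $U'=U\setminus a_h$. The
submanifold $A'=b_h\cap U'$ is connected and closed in $U'$. Let $y\in H_n(U')$ be
the class of a parallel copy of $a_h$, oriented so that $y\cdot A'=1$. It is
framed. Moreover $x\cdot y=0$ for every $x\in H_n(U')$, since in $U$ the class $y$
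is represented by $a_h$, which misses every cycle in $U'$. By Lemma~\ref{lem:sum},
replacing each member $x$ of the system by $x-(x\cdot A')y$ yields another
hyperbolic system, and its members have intersection number zero with $A'$. Their
spheres can be isotoped off $A'$ by (W), and then off the arc and the base of
$C_h$ by (GP).

The last statement follows by applying (ii) to one vertex of $\sigma$ at a time.
\end{proof}

We come to the main result of this section.

\begin{theorem}\label{thm:acyclic}
If $U$ is admissible, then $\widetilde H_i(K(U))=0$ for $2i\leq g(U)-3$.
\end{theorem}

\begin{proof}
We use induction on $i$, for all $U$ at once. The case $i=-1$ is
Lemma~\ref{lem:nonempty}. Let $i\geq0$ and $2i\leq g(U)-3$. For $p\geq0$ we have
$2(i-p-1)\leq (g(U)-p-2)-3$, so by the inductive hypothesis
\begin{equation}\label{eq:ind}
\widetilde H_{i-p-1}(K(V))=0\quad\text{for admissible $V$ with }
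g(V)\geq g(U)-p-2.
\end{equation}
Let $z$ be a cycle in $\widetilde\cC_i(K(U))$ and choose a vertex $h$ of $K(U)$.
We shall push $z$ into the link of $h$ in two steps.

\emph{Step 1.} The cycle $z$ involves finitely many vertices. After a small isotopy
of $h$, the sphere $a_h$ meets their cores in finitely many points. Put
$L'=K(U\setminus a_h)$, and let $L\subset K(U)$ be the full subcomplex spanned by
$L'$ and the vertices of $z$. If $\sigma$ is a $p$-simplex of $L$ without vertices
in $L'$, then
\[
L'\cap\Lk(\sigma)=K(V),\qquad V=(U\setminus C_\sigma)\setminus a_h.
\]
All vertices of $\sigma$ occur in $z$, so $a_h\cap C_\sigma$ is finite. Applying
Proposition~\ref{prop:cut}(i) to $U\setminus C_\sigma$ gives
$g(V)\geq g(U)-(p+1)-1$. By \eqref{eq:ind} and Lemma~\ref{lem:bad}, $z$ is
homologous in $K(U)$ to a cycle $z'$ in $K(U\setminus a_h)$.

\emph{Step 2.} After another small isotopy of $h$, the sphere $b_h$ meets the cores
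of the vertices of $z'$ in finitely many points, while $a_h$ still misses them.
Now put $L'=K(U\setminus C_h)$, and let $L\subset K(U)$ be the full subcomplex
spanned by $L'$ and the vertices of $z'$. If $\sigma$ is a $p$-simplex of $L$
without vertices in $L'$, then
\[
L'\cap\Lk(\sigma)=K(V),\qquad V=(U\setminus C_\sigma)\setminus C_h.
\]
This time Proposition~\ref{prop:cut}(ii) applies to $U\setminus C_\sigma$, and it
again gives $g(V)\geq g(U)-(p+1)-1$. So $z'$ is homologous to a cycle in
$K(U\setminus C_h)=\Lk(h)$. That cycle bounds its cone with apex $h$.
\end{proof}

\section{Resolutions of moduli spaces}

We now deduce Theorem~\ref{thm:main}. It is convenient to allow all manifolds of a
given genus, so we put
\[
\NN_g=\coprod_W\MM(W).
\]
Here $W$ runs over the compact simply-connected $2n$-manifolds with boundary $P$
and $g(W)=g$, one from each diffeomorphism class relative to $P$. For $g<0$ this
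space is empty. Spaces of maps which are standard near the boundary carry the
direct limit of the $C^\infty$-topologies as the neighbourhood shrinks, so a single
neighbourhood serves for any compact family.

\subsection{A semisimplicial resolution}

Handles with disjoint cores have disjoint bases, and so they are ordered by the
parameter $t$.

\begin{definition}
Let $K_p(W)$ be the space of tuples $(\phi_0,\dots,\phi_p)$ of handles in $W$ with
pairwise disjoint cores and $t(\phi_0)<\dots<t(\phi_p)$. For fixed $g$ put
\[
X_p=\coprod_W\big(\Emb^\partial(W)\times K_p(W)\big)/\Diff^\partial(W),
\]
with $W$ running over the same manifolds as for $\NN_g$. Forgetting handles makes
$X_\bullet$ a semisimplicial space augmented over $X_{-1}=\NN_g$.
\end{definition}

\begin{proposition}\label{prop:resolution}
The spectral sequence \eqref{eq:ss} of $X_\bullet$ has $E^\infty_{p,q}=0$ for
$2(p+q)\leq g-3$.
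\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:sd}. Let $f\colon\Delta^q\to\MM(W)$, let
$x\in\Delta^q$, and let $2i\leq g-3$. A lift of $f$ to $\Emb^\partial(W)$ identifies
$\Gamma_p(f)$ with the set of continuous maps $\Delta^q\to K_p(W)$.

Let $L$ be the simplicial complex whose vertices are the continuous maps
$v\colon\Delta^q\to K_0(W)$, and in which distinct vertices $v_0,\dots,v_p$ span a
simplex when the handles $v_0(x),\dots,v_p(x)$ have pairwise disjoint cores. Order
the vertices of each simplex by $t(v_j(x))$. Then
$\widetilde\cC_*(\Gamma_\bullet(f))\subset\widetilde\cC_*(L)$. The constant maps span
a full subcomplex $L'=K(W)$. For a $p$-simplex $\sigma$ without vertices in $L'$
we have $L'\cap\Lk(\sigma)=K(W\setminus C_{\sigma(x)})$, and
$g(W\setminus C_{\sigma(x)})\geq g-p-1$ by Proposition~\ref{prop:cut}. By
Theorem~\ref{thm:acyclic}, this complex has $\widetilde H_{i-p-1}=0$, and also
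$\widetilde H_i(L')=0$. Lemma~\ref{lem:bad} gives $\widetilde H_i(L)=0$.

An $i$-cycle of $\Gamma_\bullet(f)$ is therefore the boundary of a chain $w$ in $L$.
Disjointness of cores and the order of the bases are open conditions. So there is a
neighbourhood $O$ of $x$ over which each of the finitely many simplices of $w$
restricts to a simplex of $\Gamma_\bullet(f|_O)$, as required.
\end{proof}

It remains to identify the spaces $X_p$ and the face maps. The parameters of a tuple
in $K_p(W)$ lie in the convex set
\[
T_p=\{t\in\R^{p+1}\mid t_{i+1}-t_i>2\text{ for all }i\}.
\]
For $t\in T_p$, let $S_t$ be the cobordism obtained from $[0,2]\times P$ by
replacing each box $[0,1]\times D_{t_i}$ with a copy of $H$. It is a cylinder with
$p+1$ summands $S^n\times S^n$, and it has a tautological tuple $\phi_t$ of
embeddings of $H$. Let $Z\subset S_t$ be the union of $\{0\}\times P$ and the $p+1$
cores. By \eqref{eq:product} there is a diffeomorphism
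\begin{equation}\label{eq:collar}
S_t\setminus Z\cong(0,2]\times P
\end{equation}
taking the $i$th copy of $H\setminus C$ to $(0,1]\times D_{t_i}$. This has two
consequences.

First, let $O$ be a neighbourhood of $Z$. Compressing $(0,2]$ towards $0$ gives an
isotopy of embeddings $\rho_u\colon S_t\to S_t$, from $\rho_0=\mathrm{id}$ to an
embedding $\rho_1$ with image in $O$. It is stationary near $Z$ and maps each copy
of $H$ into itself.

Second, glue a compact manifold $W'$ with boundary $P$ to the end $\{2\}\times P$.
The result $S_t\cup W'$ is simply connected if and only if $W'$ is, and in that case
\begin{equation}\label{eq:genus}
g(S_t\cup W')=g(W')+p+1.
\end{equation}
Indeed, the spheres $a$ and $b$ of the $p+1$ handles extend any hyperbolic system in
$W'$. Conversely, by \eqref{eq:collar} the complement of their cores has the same
interior as $W'$ up to diffeomorphism, so Proposition~\ref{prop:cut} gives the
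opposite inequality.

Embed $S_t$ in $[0,2]\times\R^\infty$, in the standard way near both ends. By
\eqref{eq:genus}, gluing defines a map
\[
j_p\colon\NN_{g-p-1}\lra X_p,\qquad W'\longmapsto(S_t\cup W',\phi_t).
\]
Its homotopy class is independent of $t$ and of the embedding, as the space of these
choices is path connected. Let $j_{-1}$ be the identity. Gluing on $S=S_{(0)}$ and
forgetting the handle defines the stabilisation map
$s\colon\NN_{g-1}\to\NN_g$ for every $g$.

\begin{proposition}\label{prop:type}
The map $j_p$ is a weak equivalence.
\end{proposition}

\begin{proof}
Let $R(W)$ be the space of embeddings $S_t\to W$ which are the identity near
$\{0\}\times P$ and send all other points to the interior. We first show that the
restriction map $R(W)\to K_p(W)$ is a weak equivalence. Bases can be slid along $P$
by isotopies of $W$ supported in a collar, so $K_p(W)\to T_p$ is a fibre bundle. As
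$T_p$ is convex, we may replace $K_p(W)$ by its fibre $F$ over $t$.

Consider a map $D^k\to F$ with a lift to $R(W)$ over $\partial D^k$. Each tuple in
this family, extended by the identity near $\{0\}\times P$, defines a map near $Z$
which is a local diffeomorphism and is injective on $Z$. By compactness, these maps
are embeddings on a single neighbourhood $O$ of $Z$, and over $\partial D^k$ they
agree on $O$ with the given lift. Choose $\rho_u$ as above for this $O$.
Precomposition with $\rho_u$ acts compatibly on $R(W)$ and $F$. It deforms the lifting
problem to one that is solved by the embeddings of $O$ composed with $\rho_1$. Hence
$R(W)\to F$ is a weak equivalence.

We may therefore replace $K_p(W)$ by $R(W)$ in the definition of $X_p$. By the
isotopy extension theorem (\cite{Palais,Cerf}), the orbits of $\Diff^\partial(W)$ on
$R(W)$ are open and the orbit maps are principal bundles. An orbit is determined by
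the diffeomorphism class, relative to $P$, of the closed complement $W'$ of the
embedding. By \eqref{eq:genus}, as $W$ varies each $W'$ indexing $\NN_{g-p-1}$ arises
from exactly one orbit. The corresponding component is $\Emb^\partial(S_t\cup W')/G$,
where $G$ is the group of diffeomorphisms fixing $S_t$ pointwise. On $\MM(W')$ the
map $j_p$ is the map of classifying spaces induced by the inclusion
$\Diff^\partial(W')\to G$, which is a weak equivalence by uniqueness of collars.
\end{proof}

\begin{proposition}\label{prop:faces}
For $0\leq i\leq p$ we have
$d_i\circ j_p\simeq j_{p-1}\circ s\colon\NN_{g-p-1}\to X_{p-1}$.
\end{proposition}

\begin{proof}
Let $t'$ be $t$ with $t_i$ omitted. The first map glues on $S_t$, which we may
lengthen by a cylinder, and the second glues on $S_{t'}\cup S$. Both retain the
handles at the positions $t'$. Each of the two cobordisms is obtained from
$[0,4]\times P$ by replacing the boxes at $t'$ with copies of $H$, and forming one
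further connected sum with $S^n\times S^n$ at a small disc. This disc lies in
$[0,1]\times D_{t_i}$ in the first case and in $[2,3]\times D_0$ in the second.
Translating it upwards and then sideways moves it from one position to the other
without meeting the remaining boxes. So the cobordisms are diffeomorphic relative to
their boundaries and the retained handles. Any two embeddings of a cobordism in
$[0,4]\times\R^\infty$ which are standard near the ends are isotopic, and such an
isotopy gives the homotopy.
\end{proof}

\subsection{The spectral sequence and homological stability}

The remaining step is the usual induction.

\begin{theorem}\label{thm:N}
The map $s_*\colon H_k(\NN_{g-1})\to H_k(\NN_g)$ is surjective for $2k\leq g-1$ and
injective for $2k\leq g-3$.
\end{theorem}

\begin{proof}
We use induction on $g$; there is nothing to prove for $g\leq0$. By
Propositions~\ref{prop:type} and~\ref{prop:faces}, the spectral sequence
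\eqref{eq:ss} has $E^1_{p,q}\cong H_q(\NN_{g-p-1})$, and the differential $d^1$
leaving this group is $s_*$ for even $p$ and zero for odd $p$. Thus
\[
E^2_{p,q}\cong
\begin{cases}
\Coker\big(H_q(\NN_{g-p-2})\to H_q(\NN_{g-p-1})\big)&\text{for odd }p\geq-1,\\
\Ker\big(H_q(\NN_{g-p-1})\to H_q(\NN_{g-p})\big)&\text{for even }p\geq0.
\end{cases}
\]
Suppose that $p\geq1$ and $2(p+q)\leq g-1$. Then $2q\leq g-p-2$, and if $p\geq2$ then
$2q\leq g-p-3$. So $E^2_{p,q}=0$ by the inductive hypothesis.

These groups include the sources of all differentials $d^r$ with $r\geq2$ which enter
$E^r_{-1,k}$ for $2k\leq g-1$, or $E^r_{0,k}$ for $2k\leq g-3$. No such differential
leaves the columns $p=-1,0$. In the stated ranges, the cokernel $E^2_{-1,k}$ and the
kernel $E^2_{0,k}$ of $s_*$ therefore survive to $E^\infty$, where they vanish by
Proposition~\ref{prop:resolution}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
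Take $P=S^{2n-1}$. Then $\MM_g$ is a path component of $\NN_g$, and $s$ maps it to
$\MM_{g+1}$. Theorem~\ref{thm:N} shows at once that $H_k(\MM_g)\to H_k(\MM_{g+1})$ is
injective for $2k\leq g-2$. Surjectivity is clear for $k=0$. If $2\leq 2k\leq g$, then
Theorem~\ref{thm:N} in degree $0$ shows that $s\colon\NN_g\to\NN_{g+1}$ is injective on
path components, so $s^{-1}(\MM_{g+1})=\MM_g$. Surjectivity of
$H_k(\MM_g)\to H_k(\MM_{g+1})$ then follows from that of $H_k(\NN_g)\to H_k(\NN_{g+1})$.
\end{proof}

\begin{remark}\label{rem:general}
The last argument applies to any component of $\NN_g$ and any $P$. Thus for every
compact simply-connected $W$ of dimension $2n\geq6$ with non-empty boundary, the map
$H_k(\MM(W))\to H_k(\MM(S\cup W))$ is an isomorphism for $2k\leq g(W)-2$ and an
epimorphism for $2k\leq g(W)$. Since $g(W)\geq g$ whenever $W_{g,1}$ embeds in $W$, this
contains \cite[Theorem 1.2]{GRW18}. We have not considered the versions with tangential
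structures or local coefficients which are also proved there.
\end{remark}

\end{document}
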